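\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Asymptotic stability of Klein-Gordon multi-solitons]
{A short proof of the asymptotic stability of multi-solitons for the cubic Klein-Gordon equation}
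\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Jendrej proved that a solution of the focusing cubic Klein-Gordon equation in
$\bR^{1+3}$ which starts near a well-separated multi-soliton, and remains near the
multi-soliton family, converges in the energy space to a sum of solitons and a free wave.
We give a short proof of this theorem which does not rely on their Strichartz theory for
moving potentials. It uses only estimates for the free equation and the spectrum of the
linearized operator at one soliton at rest. The main step is a local energy decay estimate
in terms of the energies at both ends of a time interval. In this estimate the unstable
modes play no role, and both the interaction of the solitons and the bending of their
trajectories are small in operator norm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

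This paper concerns the focusing cubic Klein-Gordon equation
\begin{equation}\label{eq:nkg}
\partial_t^2\psi-\Delta\psi+\psi-\psi^3=0,\qquad (t,x)\in\bR^{1+3}.
\end{equation}
Its ground state $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$, which is
unique by \cite{Kw}. It is smooth and strictly decreasing in $|x|$, and $Q$ and all its
derivatives are $O(e^{-|x|})$. Lorentz invariance sets $Q$ in motion. For $\beta\in\bR^3$
with $|\beta|<1$, put
\[
\gamma:=(1-|\beta|^2)^{-1/2},\qquad
\Lambda_\beta x:=x+\frac{\gamma^2}{\gamma+1}(\beta\cdot x)\beta,\qquad
Q_\beta(x):=Q(\Lambda_\beta x).
\]
Then $\pm Q_\beta(x-\beta t-y)$ solves \eqref{eq:nkg}. A sum of $N$ such waves moving away
from each other is an approximate solution, called a multi-soliton.

Since $Q$ is unstable, a solution which starts near a multi-soliton need not stay near the
multi-soliton family. Chen and Jendrej \cite{CJ} showed that if it does, then it splits as
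$t\to\infty$ into $N$ solitons and a free wave. Our purpose is to prove their theorem by a
short and direct argument.

\subsection{Related literature}

Conditional asymptotic stability of one soliton of \eqref{eq:nkg} in the energy space is due
to Nakanishi-Schlag \cite{NS,NSbook}. Solutions converging to a multi-soliton were
constructed by C\^ote-Mu\~noz \cite{CM}. For Schr\"odinger equations, asymptotic stability
of multi-solitons under localized perturbations goes back to Perelman \cite{Pe} and
Rodnianski-Schlag-Soffer \cite{RSS}.

The closest work is \cite{CJ} together with its companion \cite{CJ2}, where most of the
difficulty lies. The companion paper proves Strichartz estimates for several moving
potentials. It combines the spectral theory of a non-selfadjoint matrix operator, a
decomposition of space into channels, truncated interaction estimates, and an extension of
the method of Beceanu \cite{Be} and Nakanishi-Schlag \cite{NS} for curved trajectories. In
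\cite{CJ} these estimates are coupled with modulation and with differential equations for
the stable and unstable modes. We use no result of \cite{CJ} or \cite{CJ2}.

We do borrow several ideas. The frame of the nonlinear argument, namely modulation
\cite{We} and a bootstrap in an endpoint Strichartz norm, is that of \cite{NS,CJ}. Estimates
with the energies at both ends of the time interval on the right-hand side were proved by
Metcalfe-Sterbenz-Tataru \cite{MST} under the name \emph{two point local energy decay}.
They pointed out that such estimates are insensitive to negative eigenvalues. Their theorem
concerns slowly varying massless wave operators without zero modes, and does not apply
here. Localizing Duhamel's formula and taking the Fourier transform in time is Kato's
method \cite{Ka66}; Beceanu \cite{Be} used it to treat the motion of a potential as a
perturbation. The Galilean frame of Lemma \ref{lem:straight} is also used in \cite{CJ2}.
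For weighted decay of the Klein-Gordon flow, of which Lemma \ref{lem:free}(a) is a version
with two centres, see Komech-Kopylova \cite{KK}.

\subsection{Basic settings}

In the energy space $\cH:=H^1(\bR^3)\times L^2(\bR^3)$, the pair
$\bs\psi=(\psi,\partial_t\psi)$ satisfies
\begin{equation}\label{eq:dyn}
\partial_t\bs\psi=A\bs\psi+(0,\psi^3),\qquad
A:=\begin{pmatrix}0&1\\ \Delta-1&0\end{pmatrix}.
\end{equation}
The free flow $U(t):=e^{tA}$ is unitary on $\cH$; it is denoted by $e^{JH_0t}$ in \cite{CJ}.
Set $\bs Q_\beta:=(Q_\beta,-\beta\cdot\nabla Q_\beta)$. Fix $N\geq1$ and signs
$\sigma_1,\dots,\sigma_N\in\{\pm1\}$. For parameters
$p=(\beta_j,y_j)_{j=1}^N\in\bR^{6N}$ with $|\beta_j|<1$, write
\[
\bs Q_j:=\sigma_j\bs Q_{\beta_j}(\cdot-y_j),\qquad
\bs Q(p):=\sum_{j=1}^N\bs Q_j,\qquad
d(p):=\min_{j\neq k}|y_j-y_k|,
\]
with $d(p)=\infty$ if $N=1$. The \emph{multi-soliton family} $\mathscr F$ is the set of all
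the $\bs Q(p)$, with no further restriction on $p$.

\begin{defn}\label{def:sep}
The parameters $p=(\beta_j,y_j)_j$ are \emph{$(\delta,\rho)$-separated} if
\[
|(y_j+\beta_jt)-(y_k+\beta_kt)|\geq\delta t+\rho\qquad\text{for all $t\geq0$ and $j\neq k$.}
\]
\end{defn}

\subsection{Main result}

Fix a bound $v\in(0,1)$ for the initial speeds and a constant $C_0\geq1$.

\begin{thm}[{\cite[Theorem 1.4]{CJ}}]\label{thm:main}
Given $\delta>0$, one can find $\rho,\eta>0$ with the following property. Let
$p^{in}=(\beta^{in}_j,y^{in}_j)_j$ be $(\delta,\rho)$-separated, with
$|\beta_j^{in}|\leq v$. Let $\bs\psi\in C([0,\infty);\cH)$ be a solution of \eqref{eq:dyn}
such that
\begin{equation}\label{eq:hyp}
\|\bs\psi(0)-\bs Q(p^{in})\|_\cH\leq\eta,\qquad
\sup_{t\geq0}\dist_\cH(\bs\psi(t),\mathscr F)\leq C_0\eta .
\end{equation}
Then there are velocities $\beta_j^+$ with $|\beta_j^+|<1$, paths
$y_j\in C^1([0,\infty);\bR^3)$ with $\dot y_j(t)\to\beta_j^+$, and $\bs\psi_+\in\cH$ such
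that
\[
\lim_{t\to\infty}\Big\|\bs\psi(t)-\sum_{j=1}^N\sigma_j\bs Q_{\beta_j^+}(\cdot-y_j(t))
-U(t)\bs\psi_+\Big\|_\cH=0 .
\]
\end{thm}

\begin{rem}
The numbers $\rho$ and $\eta$ depend on $\delta$, $N$, $C_0$ and $v$. The statement in
\cite{CJ} displays only $\delta$, but the constants there have the same dependence; for the
dependence on the largest speed, see \cite[Remark 4.3]{CJ}. Neither proof is uniform as
$v\to1$. The centre-stable manifold and the classification of pure multi-solitons are
separate results of \cite{CJ}, which we do not discuss.
\end{rem}

The proof rests on three observations. First, the remainder $\bs u=\bs\psi-\bs Q(p)$ is
small at all times by hypothesis, so a linear estimate on $[0,T]$ may have
$\|\bs u(T)\|_\cH$ on its right-hand side. We can therefore cut $\bs u$ off at $T$ and use
the Fourier transform in time. Only real frequencies occur, and the unstable modes never
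appear. Second, the localized free propagator between two timelike curves is integrable in
time, whatever the curves are. Third, the potential is a compact operator on $\cH$. By the
last two facts, the localized Duhamel operator for $N$ distant, nearly straight trajectories
is close \emph{in norm} to a direct sum of $N$ convolution operators.

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains the spectral input, the estimates for the free flow and
the modulation. The linear estimate is proved in Section \ref{sec:linear}, and Theorem
\ref{thm:main} in Section \ref{sec:stab}.

\subsection{Notations}

Pairs of functions are written in bold, $\bs u=(u_1,u_2)$. We set $v_1:=(1+v)/2$ and
\[
\la x\ra:=(1+|x|^2)^{1/2},\qquad \theta(x):=\la x\ra^{-2},\qquad
\tau_af:=f(\cdot+a),\qquad \cD:=\sqrt{1-\Delta}.
\]
Note that $\theta\in L^2(\bR^3)$ and $|\nabla\theta|\lesssim\theta$. Functions act on $\cH$
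by multiplication of both components, and $\|\cdot\|$ without a subscript is the operator
norm on $\cH$. We also use
\[
\Omega(\bs f,\bs g):=\int_{\bR^3}(f_1g_2-f_2g_1)\,dx,\qquad
\cV_\beta\bs u:=(0,3Q_\beta^2u_1),\qquad
\cV_j:=\tau_{-y_j}\cV_{\beta_j}\tau_{y_j}.
\]
The symbols $\partial_\mu,\partial_\nu$ denote derivatives in the $6N$ coordinates of $p$.
Constants implicit in $\lesssim$ depend only on $N$ and $v$, and in Section \ref{sec:stab}
also on $C_0$ and $\delta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral theory}

We need three known facts about the operator $L:=-\Delta+1-3Q^2$ on $L^2(\bR^3)$.
\begin{enumerate}
\item[(S1)] The kernel of $L$ is spanned by the components of $\nabla Q$ \cite{We,Kw}.
\item[(S2)] $L$ has no eigenvalue in $(0,1]$. Moreover, $Lf=f$ has no nonzero solution with
$\int|f|^2\la x\ra^{-s}dx<\infty$ for all $s>1$.
\item[(S3)] $L$ has no eigenvalue in $(1,\infty)$ \cite{Ka59}.
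\end{enumerate}
Fact (S2) is the gap property, on which \cite{CJ} also relies. It was checked numerically in
\cite{DS}, and proved in \cite{CHS} for radial functions and in \cite[Theorem 1.1]{LY} in
general. We use these facts in the following form, whose last case is a classical argument,
cf.\ \cite{Ag}. Write $\Phi_\zeta(x):=e^{-\zeta|x|}/(4\pi|x|)$.

\begin{lem}\label{lem:spec}
Let $\omega\in\bR$, $\zeta^2=1-\omega^2$ and $\Re\zeta\geq0$. Suppose that
$f\in L^\infty(\bR^3;\mathbb C)$ satisfies $f=\Phi_\zeta*(3Q^2f)$. If $\omega\neq0$, then
$f=0$. If $\omega=0$, then $f=c\cdot\nabla Q$ for some $c\in\mathbb C^3$.
\end{lem}

\begin{proof}
We have $Lf=\omega^2f$ and $f=O(\la x\ra^{-1})$. If $|\omega|<1$, then $\zeta>0$ and
$f\in L^2$, so (S1) and (S2) apply. If $|\omega|=1$, then (S2) applies. If $|\omega|>1$, then
$\zeta$ is imaginary and nonzero. Since $Q^2f$ decays exponentially, expanding the kernel for
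large $r=|x|$ gives
\[
f(x)=c(x/r)\,r^{-1}e^{-\zeta r}+O(r^{-2}),\qquad \partial_rf=-\zeta f+O(r^{-2}),
\]
with $c$ continuous on $\mathbb S^2$. As $\bar f\Delta f$ is real, Green's formula yields
\[
0=\Im\int_{|x|=r}\bar f\,\partial_rf=-\Im\zeta\int_{\mathbb S^2}|c|^2+O(r^{-1}).
\]
Hence $c=0$ and $f\in L^2$, and (S3) gives $f=0$.
\end{proof}

\subsection{Estimates for the free flow}

We use the endpoint Strichartz estimate for the free equation \cite{KT}; see \cite{IMN} and
\cite[Section 2.5]{NSbook}. If $\partial_t\bs u=A\bs u+\bs F+(0,g)$ on a time interval
containing $t_0$, then on this interval
\begin{equation}\label{eq:str}
\|\bs u\|_{L^\infty_t\cH}+\|u_1\|_{L^2_tL^6_x}\lesssim
\|\bs u(t_0)\|_\cH+\|\bs F\|_{L^1_t\cH}+\|g\|_{L^2_tW^{1,6/5}_x}.
\end{equation}
The usual statement has the spaces $B^{1/6}_{6,2}\subset L^6$ and
$B^{5/6}_{6/5,2}\supset W^{1,6/5}$, and so implies \eqref{eq:str}.

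We also recall two classical facts. Free waves with $C_c^\infty$ data, and their derivatives,
are $O(\la t\ra^{-3/2})$ uniformly in $x$. For $t>0$, the convolution kernel $G(t,\cdot)$ of
$\cD^{-1}\sin(t\cD)$ vanishes for $|x|>t$, and
\begin{equation}\label{eq:G}
G(t,x)=-\frac{J_1(q)}{4\pi q},\qquad q:=\sqrt{t^2-|x|^2},\qquad\text{for }|x|<t,
\end{equation}
where $J_1$ is the Bessel function.

\begin{lem}\label{lem:free}
\begin{enumerate}
\item[(a)] For all $t\in\bR$ and $a\in\bR^3$,
$\;\|\theta\tau_aU(t)\theta\|\lesssim\la|t|-|a|\ra^{-3/2}$.
\item[(b)] If $y:[0,\infty)\to\bR^3$ is Lipschitz with $|\dot y|\leq v_1$, then
$\|\theta\tau_{y(t)}U(t)\bs f\|_{L^2((0,\infty);\cH)}\lesssim\|\bs f\|_\cH$.
\item[(c)] For each $\bs f\in\cH$, we have $\|\theta\tau_aU(t)\bs f\|_\cH\to0$ as
$|t|+|a|\to\infty$, and $\|(U(t)\bs f)_1\|_{L^6}\to0$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $t>0$ and $h:=|t-|a||\geq2$. For $q\geq1$, the function $J_1(q)/q$
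and its derivative are $O(q^{-3/2})$. Also $|\nabla_{t,x}q|\lesssim t/q$ and
$q^2\geq t(t-|x|)$. Therefore \eqref{eq:G} gives
\begin{equation}\label{eq:Gbound}
|G|+|\nabla_{t,x}G|\lesssim t\,q^{-5/2}\leq t^{-1/4}(t-|x|)^{-5/4}\leq(t-|x|)^{-3/2}
\qquad\text{if } t-|x|\geq1 .
\end{equation}
Let $\theta_h$ be $\theta$ smoothly cut off to $\{|x|\leq h/4\}$, so that
$\|\theta-\theta_h\|_{W^{1,\infty}}\lesssim h^{-2}$. It suffices to bound
$\theta_h\tau_aU(t)\theta_h$. Let $\|\bs w\|_\cH=1$ and $(f,g):=\theta_h\bs w$. Then $f$,
$\nabla f$ and $g$ are supported in $\{|x|\leq h/4\}$ and are $O(1)$ in $L^1$. The free wave
with data $(f,g)$ is given by
\[
u=\partial_tG*f+G*g,\quad
\nabla u=\partial_tG*\nabla f+\nabla G*g,\quad
\partial_tu=\sum_n\partial_{x^n}G*\partial_{x^n}f-G*f+\partial_tG*g .
\]
If $|x|,|x'|\leq h/4$, then $|t-|x+a-x'||\geq h/2$. So by \eqref{eq:Gbound} these three
functions are $O(h^{-3/2})$ at $x+a$. Since $\theta\in L^2$, (a) follows.

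(b) For $f,g\in L^2$, set
$S(f,g)(t):=\theta\tau_{y(t)}\big(\cos(t\cD)f+\sin(t\cD)g\big)$. The operator $SS^*$ has the
kernel $\theta\tau_{y(t)-y(s)}\cos((t-s)\cD)\theta$. This is the lower right entry of an
operator estimated in (a), so its norm on $L^2$ is $\lesssim\la t-s\ra^{-3/2}$. By Young's
inequality, $S$ is bounded from $L^2\times L^2$ to $L^2_tL^2_x$. If
$(u,\partial_tu)=U(t)\bs f$, then $u$, $\partial_tu$ and the components of $\nabla u$ all
have the form $\cos(t\cD)f+\sin(t\cD)g$ with
$\|f\|_{L^2}+\|g\|_{L^2}\lesssim\|\bs f\|_\cH$. This proves (b).

(c) Both quantities are $\lesssim\|\bs f\|_\cH$, so by density we may take
$\bs f\in C_c^\infty$. The claims then follow from the uniform decay $\la t\ra^{-3/2}$ and
finite speed of propagation.
\end{proof}

\subsection{Modulations}

For $\beta$ in a compact subset of the unit ball, $\bs Q_\beta$ and all its derivatives in
$(x,\beta)$ are $O(e^{-|x|/2})$. Hence a product of two such functions, centred at $y_j$ and
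$y_k$ with $j\neq k$, is $O(e^{-d(p)/4})$ in every Lebesgue space. Next,
\begin{equation}\label{eq:nondeg}
\Omega(\partial_{x^l}\bs Q_\beta,\partial_{x^n}\bs Q_\beta)=0,\qquad
\Omega(\partial_{x^l}\bs Q_\beta,\partial_{\beta^n}\bs Q_\beta)
=-\tfrac13\|\nabla Q\|_{L^2}^2\big(\gamma\delta_{ln}+\gamma^3\beta^l\beta^n\big).
\end{equation}
The first identity holds by parity. For the second, note that
$\Omega(\partial_{x^l}\bs f,\bs g)$ is symmetric in $\bs f$ and $\bs g$, and differentiate in
$\beta^n$ the identity
\[
\tfrac12\Omega(\partial_{x^l}\bs Q_\beta,\bs Q_\beta)
=-\int\partial_{x^l}Q_\beta\;\beta\cdot\nabla Q_\beta\,dx
=-\tfrac13\|\nabla Q\|_{L^2}^2\,\gamma\beta^l .
\]
The second matrix in \eqref{eq:nondeg} is negative definite. We shall impose the
orthogonality conditions
\begin{equation}\label{eq:orth}
\Omega(\partial_\mu\bs Q(p),\bs u)=0,\qquad \mu=1,\dots,6N .
\end{equation}

\begin{lem}\label{lem:mod}
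There are $\rho_1>0$ and $\varepsilon_1\in(0,1)$ such that the following hold for
$\bs\psi=\bs Q(p)+\bs u$ whenever
\begin{equation}\label{eq:tube}
\max_j|\beta_j|\leq v_1,\qquad d(p)\geq\rho_1,\qquad\|\bs u\|_\cH\leq\varepsilon_1 .
\end{equation}
\begin{enumerate}
\item[(a)] The matrix
$M_{\mu\nu}(p,\bs u):=\Omega(\partial_\mu\bs Q(p),\partial_\nu\bs Q(p))
-\Omega(\partial_\mu\partial_\nu\bs Q(p),\bs u)$ is invertible, and $|M^{-1}|\lesssim1$.
\item[(b)] There is $\tilde p$ with $|\tilde p-p|\lesssim\|\bs u\|_\cH$ such that the pair
$(\tilde p,\bs\psi-\bs Q(\tilde p))$ satisfies \eqref{eq:orth}.
\item[(c)] If $(p,\bs u)$ satisfies \eqref{eq:orth}, then
$\|\bs u\|_\cH\lesssim\dist_\cH(\bs\psi,\mathscr F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to $O(e^{-\rho_1/4}+\varepsilon_1)$, the matrix $M$ is block diagonal with one
$6\times6$ block for each soliton. These blocks are uniformly invertible by
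\eqref{eq:nondeg}, which gives (a). The map
$\tilde p\mapsto(\Omega(\partial_\mu\bs Q(\tilde p),\bs\psi-\bs Q(\tilde p)))_\mu$ has the
value $O(\|\bs u\|_\cH)$ and the Jacobian $-M$ at $p$, and bounded second derivatives near
$p$. So (b) follows from the inverse function theorem.

For (c), we first claim the following. Given $\alpha>0$, if $\rho_1$ is large and
$\varepsilon_1$ is small, then $\|\bs Q(p')-\bs Q(p)\|_\cH\leq2\varepsilon_1$ implies
$|p'-p|\leq\alpha$, after relabelling solitons of equal sign in $p'$. Here $p'$ is arbitrary.

If not, there are counterexamples $p^n,p'^n$ with $d(p^n)\to\infty$ and
$\bs Q(p'^n)-\bs Q(p^n)\to0$. Along a subsequence $\beta_j^n\to\beta_j$ and
$\beta_k'^n\to\beta_k'$, and each $y_k'^n-y_j^n$ converges or tends to infinity. Say that
$k$ is attached to $j$ if $|\beta'_k|<1$ and $y_k'^n-y_j^n$ converges. We have
$\|Q_\beta\|_{L^2}^2=\gamma^{-1}\|Q\|_{L^2}^2$, and $Q_\beta(x)\lesssim e^{-|x|}$ for all
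$|\beta|<1$. So if $k$ is not attached to $j$, then
$Q_{\beta_k'^n}(\cdot+y_j^n-y_k'^n)\to0$ in $L^2_{loc}$. But
$\tau_{y_j^n}\bs Q(p'^n)\to\sigma_j\bs Q_{\beta_j}\neq0$ locally, so some $k$ is attached to
each $j$. No $k$ is attached to two indices, because $d(p^n)\to\infty$. Attachment is
therefore a bijection, and all $|\beta_k'|<1$. In the limit,
\[
\sigma_j\bs Q_{\beta_j}=\sigma_k\bs Q_{\beta_k'}(\cdot-a),\qquad a:=\lim_n(y_k'^n-y_j^n),
\]
for the $k$ attached to $j$. The first components give $\sigma_k=\sigma_j$ and $a=0$, and the
second components then give $\beta'_k=\beta_j$. This contradiction proves the claim.

In computing $\dist_\cH(\bs\psi,\mathscr F)$, it suffices to consider $p'$ with
$D:=\|\bs\psi-\bs Q(p')\|_\cH\leq\|\bs u\|_\cH$. By the claim we may assume
$|p'-p|\leq\alpha$. By \eqref{eq:orth},
\[
\Omega(\partial_\mu\bs Q(p),\bs Q(p')-\bs Q(p))
=\Omega(\partial_\mu\bs Q(p),\bs Q(p')-\bs\psi)=O(D).
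\]
Taylor's formula and (a) for $M(p,0)$ give $|p'-p|\lesssim D+|p'-p|^2$. If $\alpha$ is small,
then $|p'-p|\lesssim D$, and so $\|\bs u\|_\cH\lesssim D$.
\end{proof}

\begin{lem}\label{lem:modeq}
Let $\bs\psi=\bs Q(p(t))+\bs u(t)$ solve \eqref{eq:dyn} on a time interval, where $p$ is
$C^1$ and \eqref{eq:orth}, \eqref{eq:tube} hold at each time. Put
$m:=(\dot\beta_j,\dot y_j-\beta_j)_{j=1}^N$. Then
\begin{equation}\label{eq:lin}
\partial_t\bs u=A\bs u+\sum_{j=1}^N\cV_j(t)\bs u+\bs F,
\end{equation}
where $\bs F$ and $m$ satisfy
\begin{equation}\label{eq:mF}
|m(t)|+\|\bs F(t)\|_\cH\lesssim e^{-d(p(t))/4}+\|u_1(t)\|_{L^6}^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Q_j$ be the first component of $\bs Q_j$. The travelling wave equation reads
\begin{equation}\label{eq:tw}
\beta_j\cdot\partial_{y_j}\bs Q_j=A\bs Q_j+(0,Q_j^3).
\end{equation}
It gives \eqref{eq:lin} with $\bs F=(0,R)-m\cdot\partial_p\bs Q(p)$, where
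\[
R:=\Big(\sum_jQ_j\Big)^3-\sum_jQ_j^3+3\sum_{j\neq k}Q_jQ_ku_1+3\sum_jQ_ju_1^2+u_1^3 .
\]
By H\"older's inequality, $\|R\|_{L^2}\lesssim e^{-d(p)/4}+\|u_1\|_{L^6}^2$. It remains to
bound $m$.

Let $\partial_\mu$ be the derivative in a coordinate of $(\beta_j,y_j)$, and let
$\bs Z:=\partial_\mu\bs Q_j=\partial_\mu\bs Q(p)$. Differentiating \eqref{eq:tw} gives
$(A+\cV_j)\bs Z=\beta_j\cdot\partial_{y_j}\bs Z+(\partial_\mu\beta_j)\cdot\partial_{y_j}\bs Q_j$.
The operator $A+\cV_j$ is antisymmetric with respect to $\Omega$. Hence, by \eqref{eq:orth},
\[
\Omega(\beta_j\cdot\partial_{y_j}\bs Z,\bs u)+\Omega(\bs Z,(A+\cV_j)\bs u)
=-\Omega((\partial_\mu\beta_j)\cdot\partial_{y_j}\bs Q_j,\bs u)=0 .
\]
Since $\frac{d}{dt}\bs Z=\beta_j\cdot\partial_{y_j}\bs Z+m\cdot\partial_p\bs Z$, the identity
$\frac{d}{dt}\Omega(\bs Z,\bs u)=0$ becomes
\[
\sum_\nu M_{\mu\nu}(p,\bs u)\,m^\nu=\Omega\Big(\bs Z,(0,R)+\sum_{k\neq j}\cV_k\bs u\Big).
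\]
The right-hand side is $O(\|R\|_{L^2}+e^{-d(p)/4})$, and we conclude by Lemma
\ref{lem:mod}(a).
\end{proof}

\section{Local energy decay with moving potentials}\label{sec:linear}

The aim of this section is the following linear estimate.

\begin{prop}\label{prop:lin}
There are $\kappa\in(0,v_1-v]$ and $\rho_0>0$ with the following property. Let
$0<T<\infty$, let $|b_1|,\dots,|b_N|\leq v$, and let $p\in C^1([0,T])$ satisfy
\begin{equation}\label{eq:traj}
|\beta_j(t)-b_j|+|\dot y_j(t)-b_j|\leq\kappa,\qquad d(p(t))\geq\rho_0 .
\end{equation}
Let $\bs u\in C([0,T];\cH)$ solve \eqref{eq:lin} with some $\bs F\in L^1_t\cH$, and assume
\eqref{eq:orth} at each time. Then, with all norms taken over $[0,T]$ and a constant
independent of $T$,
\begin{equation}\label{eq:twopoint}
\sum_{j=1}^N\|\theta\tau_{y_j(t)}\bs u\|_{L^2_t\cH}+\|u_1\|_{L^2_tL^6_x}
\lesssim\|\bs u(0)\|_\cH+\|\bs u(T)\|_\cH+\|\bs F\|_{L^1_t\cH}.
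\end{equation}
\end{prop}

\subsection{The localized Duhamel kernel}

Factor the potential as $\cV_\beta=\theta B_\beta\theta$, where
$B_\beta\bs w:=(0,3\theta^{-2}Q_\beta^2w_1)$. For $r\geq0$, $a\in\bR^3$ and
$|\beta|\leq v_1$, define
\[
K(r,a,\beta):=\theta\tau_aU(r)\theta B_\beta .
\]

\begin{lem}\label{lem:K}
The operators $K(r,a,\beta)$ are compact on $\cH$ and depend continuously on $(r,a,\beta)$
in norm. They satisfy $\|K(r,a,\beta)\|\lesssim\la r-|a|\ra^{-3/2}$. Moreover
$\|K(r,a,\beta)\|\to0$ as $r+|a|\to\infty$, uniformly in $\beta$.
\end{lem}

\begin{proof}
The bound is Lemma \ref{lem:free}(a). By Rellich's theorem $B_\beta$ is compact, and it is
norm continuous in $\beta$. So the set
$\{\theta B_\beta\bs w:\|\bs w\|_\cH\leq1,\ |\beta|\leq v_1\}$ is relatively compact in
$\cH$. The operators $\theta\tau_aU(r)$ are uniformly bounded and strongly continuous, and
they tend strongly to zero by Lemma \ref{lem:free}(c). On a compact set, strong convergence
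of a bounded family is uniform.
\end{proof}

\subsection{One potential on a straight line}

For $\bs w\in L^2(\bR;\cH)$ and $|b|\leq v$, set
\[
(\cK_b\bs w)(t):=\int_{-\infty}^tK(t-s,(t-s)b,b)\bs w(s)\,ds .
\]
For $\bs w\in\cH$, set
$\Pi_\beta\bs w:=\big(\Omega(\partial_{\beta^n}\bs Q_\beta,\theta^{-1}\bs w)\big)_{n=1}^3$.
This is a bounded linear map on $\cH$, and it is Lipschitz in $\beta$ for $|\beta|\leq v_1$.

\begin{lem}\label{lem:straight}
For all $|b|\leq v$ and $\bs w\in L^2(\bR;\cH)$,
\[
\|\bs w\|_{L^2_t\cH}\lesssim\|\bs w-\cK_b\bs w\|_{L^2_t\cH}+\|\Pi_b\bs w\|_{L^2_t}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1: reduction to one frequency.}
Complexify $\cH$, and let
$\widehat K_b(\lambda):=\int_0^\infty e^{-i\lambda r}K(r,rb,b)\,dr$. By Plancherel's theorem
it suffices to show that
\begin{equation}\label{eq:freq}
\|\bs w\|_\cH\lesssim\|\bs w-\widehat K_b(\lambda)\bs w\|_\cH+|\Pi_b\bs w|
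\qquad\text{for all }\bs w\in\cH,\ \lambda\in\bR,\ |b|\leq v .
\end{equation}
By Lemma \ref{lem:K} and dominated convergence, $b\mapsto K(\cdot,\cdot\,b,b)$ is a
continuous map from the ball $\{|b|\leq v\}$ to $L^1((0,\infty);\mathcal L(\cH))$. Hence
$\widehat K_b(\lambda)$ is compact and norm continuous in $(b,\lambda)$. By the
Riemann-Lebesgue lemma, which is uniform on compact subsets of $L^1$, it tends to zero as
$|\lambda|\to\infty$, uniformly in $b$.

Suppose that \eqref{eq:freq} fails, so that its right-hand side tends to zero along a
sequence $(\bs w_n,\lambda_n,b_n)$ with $\|\bs w_n\|_\cH=1$. Then $\lambda_n$ is bounded.
Along a subsequence $(\lambda_n,b_n)\to(\lambda,b)$ and $\widehat K_b(\lambda)\bs w_n$
converges. Thus $\bs w_n$ converges to some $\bs w$ with
\begin{equation}\label{eq:null}
\bs w\neq0,\qquad\bs w=\widehat K_b(\lambda)\bs w,\qquad\Pi_b\bs w=0 .
\end{equation}

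\textbf{Step 2: passage to the rest frame.}
We show that \eqref{eq:null} is impossible. Let $\gamma$ and $\Lambda=\Lambda_b$ be
associated with $b$. Put $\bs g:=\theta^{-1}\bs w$ and $F:=3Q_b^2g_1\in L^1\cap L^2$. For
$z=i\lambda+\epsilon$ with $\epsilon>0$, let
\[
\bs g^z:=\int_0^\infty e^{-zr}\tau_{rb}U(r)(0,F)\,dr\in\cH .
\]
By dominated convergence, $\theta\bs g^z\to\widehat K_b(\lambda)\bs w=\theta\bs g$ in $\cH$
as $\epsilon\to0$. The group $\tau_{rb}U(r)$ is generated by $A+b\cdot\nabla$, so
\begin{equation}\label{eq:gz}
g_2^z=(z-b\cdot\nabla)g_1^z,\qquad P_zg_1^z=F,\qquad
P_z:=(z-b\cdot\nabla)^2-\Delta+1 .
\end{equation}
The operator $P_z$ is injective on $L^2$, because its symbol does not vanish. Let
$\zeta(z):=\sqrt{1+\gamma^2z^2}$ be the root with positive real part. A direct computation
gives
\[
P_z\big[e^{-\gamma^2z\,b\cdot x}f(\Lambda x)\big]
=e^{-\gamma^2z\,b\cdot x}\big[(-\Delta+\zeta(z)^2)f\big](\Lambda x).
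\]
Since $\det\Lambda=\gamma$, a fundamental solution of $P_z$ is
\[
\Gamma_z(x):=\gamma\,e^{-\gamma^2z\,b\cdot x}\,\Phi_{\zeta(z)}(\Lambda x).
\]
The formula $2(\Re\sqrt\xi)^2=|\xi|+\Re\xi$ shows that $\Re\zeta(z)\geq\gamma\epsilon$. Also
$\gamma|b\cdot x|=|b\cdot\Lambda x|\leq|b||\Lambda x|$ and $|\Lambda x|\geq|x|$. Hence
\[
|\Gamma_z(x)|\lesssim|x|^{-1}e^{-(1-|b|)\epsilon|x|}.
\]
In particular $\Gamma_z\in L^1$, and so $g_1^z=\Gamma_z*F$.

Now let $\epsilon\to0$. Then $\zeta(z)\to\zeta$ with $\zeta^2=1-\gamma^2\lambda^2$ and
$\Re\zeta\geq0$. Since $|x|^{-1}*|F|$ is bounded, dominated convergence shows that $g_1$ is
bounded and
\[
g_1=\big(\gamma\,e^{-i\gamma^2\lambda\,b\cdot x}\,\Phi_\zeta(\Lambda x)\big)*(3Q_b^2g_1).
\]
Define $f$ by $f(\Lambda x):=e^{i\gamma^2\lambda\,b\cdot x}g_1(x)$. The last equation says
that $f=\Phi_\zeta*(3Q^2f)$, so Lemma \ref{lem:spec} applies with $\omega=\gamma\lambda$.
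Moreover, \eqref{eq:gz} gives $g_2=(i\lambda-b\cdot\nabla)g_1$ in the limit.

If $\lambda\neq0$, then $g_1=0$ and hence $\bs g=0$. If $\lambda=0$, then
$g_1=c\cdot\nabla Q_b$ for some $c\in\mathbb C^3$, and hence $\bs g=c\cdot\nabla\bs Q_b$. In
this case $\Pi_b\bs w=0$ and \eqref{eq:nondeg} force $c=0$. In both cases $\bs w=0$, which
contradicts \eqref{eq:null}.
\end{proof}

\subsection{Several potentials}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Denote the right-hand side of \eqref{eq:twopoint} by $\mathcal E$. Extend $y_j$ to $t>T$ with
constant velocity $b_j$. Then $|\dot y_j|\leq v_1$ on $[0,\infty)$.

\textbf{Step 1: cutting off in time.}
Duhamel's formula gives, for every $t\geq0$,
\begin{equation}\label{eq:duh}
\mathbf 1_{[0,T]}(t)\bs u(t)=\bs z(t)
+\sum_k\int_0^{\min(t,T)}U(t-s)\cV_k(s)\bs u(s)\,ds,
\end{equation}
where
\[
\bs z(t):=U(t)\bs u(0)-\mathbf 1_{t>T}\,U(t-T)\bs u(T)
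+\int_0^{\min(t,T)}U(t-s)\bs F(s)\,ds .
\]
Set $\bs z_j(t):=\theta\tau_{y_j(t)}\bs z(t)$. By Lemma \ref{lem:free}(b) and Minkowski's
inequality, $\|\bs z_j\|_{L^2((0,\infty);\cH)}\lesssim\mathcal E$. Let
$\bs w_j(t):=\theta\tau_{y_j(t)}\bs u(t)$ for $t\in[0,T]$, and $\bs w_j(t):=0$ for all other
$t$. Then $\bs w_j\in L^2(\bR;\cH)$, and $\bs w_j-\cK_{b_j}\bs w_j$ vanishes for $t<0$.
Applying $\theta\tau_{y_j(t)}$ to \eqref{eq:duh}, we obtain for $t\geq0$
\begin{equation}\label{eq:volterra}
(\bs w_j-\cK_{b_j}\bs w_j)(t)=\bs z_j(t)
+\sum_k\int_0^{\min(t,T)}E_{jk}(t,s)\bs w_k(s)\,ds,
\end{equation}
with
\[
E_{jk}(t,s):=K\big(t-s,\,y_j(t)-y_k(s),\,\beta_k(s)\big)
-\delta_{jk}K\big(t-s,\,(t-s)b_j,\,b_j\big).
\]

\textbf{Step 2: the error is small.}
Let $\epsilon\in(0,1)$ and $h(t,s):=t-s-|y_j(t)-y_k(s)|$. We claim that if $\kappa$ is small
and $\rho_0$ is large, depending only on $\epsilon$ and $v$, then
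\begin{equation}\label{eq:E}
\|E_{jk}(t,s)\|\lesssim\min\big(\epsilon,\la h(t,s)\ra^{-3/2}\big)
\qquad\text{for }0\leq s\leq\min(t,T).
\end{equation}
The second bound follows from Lemma \ref{lem:K}, since $0\leq h\leq t-s$ when $j=k$. For the
first, use Lemma \ref{lem:K} to choose $\rho_0$ such that $\|K(r,a,\beta)\|\leq\epsilon$
whenever $r+|a|\geq\rho_0$. If $j\neq k$, then
\[
t-s+|y_j(t)-y_k(s)|\geq|y_j(s)-y_k(s)|\geq\rho_0,
\]
and we are done. If $j=k$ and $t-s\geq\rho_0$, then both terms of $E_{jj}$ have norm at most
$\epsilon$. If $j=k$ and $t-s\leq\rho_0$, then the arguments of the two terms lie in a fixed
compact set, and by \eqref{eq:traj} they differ by at most $\kappa(\rho_0+1)$. So the claim
holds for small $\kappa$ by uniform continuity.

Because the trajectories are timelike, $\partial_th\geq1-v_1$ and $-\partial_sh\geq1-v_1$
almost everywhere. Hence the integral of the bound \eqref{eq:E}, in either $t$ or $s$, is
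\[
\lesssim\int_\bR\min\big(\epsilon,\la h\ra^{-3/2}\big)\,dh\lesssim\epsilon^{1/3}.
\]
By Schur's test, the integral operators in \eqref{eq:volterra} have norm
$O(\epsilon^{1/3})$ on $L^2_t\cH$.

\textbf{Step 3: conclusion.}
By \eqref{eq:orth} we have $\Pi_{\beta_j(t)}\bs w_j(t)=0$ on $[0,T]$, so
$|\Pi_{b_j}\bs w_j(t)|\lesssim\kappa\|\bs w_j(t)\|_\cH$. Lemma \ref{lem:straight} and
\eqref{eq:volterra} now give
\[
\sum_j\|\bs w_j\|_{L^2_t\cH}\lesssim\mathcal E
+(\epsilon^{1/3}+\kappa)\sum_j\|\bs w_j\|_{L^2_t\cH}.
\]
For small $\epsilon$ and $\kappa$ the last term is absorbed, which bounds the first term of
\eqref{eq:twopoint}. Finally, write $\sum_j\cV_j\bs u=(0,g)$. Since $\theta^{-1}Q_\beta^2$ is
bounded in $W^{1,3}$, H\"older's inequality gives
\begin{equation}\label{eq:g}
\|g(t)\|_{W^{1,6/5}}\lesssim\sum_j\|\theta\tau_{y_j(t)}\bs u(t)\|_\cH .
\end{equation}
The bound for $\|u_1\|_{L^2_tL^6_x}$ then follows from \eqref{eq:str}.
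\end{proof}

\section{Stability of multi-solitons}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $b_j:=\beta_j^{in}$. Take $\rho_1,\varepsilon_1$ from Lemma \ref{lem:mod} and
$\kappa,\rho_0$ from Proposition \ref{prop:lin}. Decreasing $\kappa$, we may assume that
$\kappa\leq\delta/4$. Let $\rho\geq\max(4,2\rho_0,2\rho_1)$. We shall take
\[
\varepsilon:=\eta+e^{-\rho/8}
\]
sufficiently small. No implicit constant below depends on $\rho$ or $\eta$.

\medskip\noindent\textbf{Modulation.}
Write $\bs u(t):=\bs\psi(t)-\bs Q(p(t))$. By Lemma \ref{lem:mod}(b) we can choose $p(0)$ so
that \eqref{eq:orth} holds at $t=0$ and $|p(0)-p^{in}|+\|\bs u(0)\|_\cH\lesssim\eta$. The
conditions \eqref{eq:orth} persist if $p$ solves the differential equation
\begin{equation}\label{eq:ode}
\sum_\nu M_{\mu\nu}\big(p,\bs\psi(t)-\bs Q(p)\big)\,\dot p^\nu
=\Omega(\partial_\mu\bs Q(p),\partial_t\bs\psi(t)).
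\end{equation}
As $\partial_t\bs\psi$ is continuous with values in $L^2\times H^{-1}$, the coefficients of
\eqref{eq:ode} are continuous in $t$ and smooth in $p$. By Lemma \ref{lem:mod}(a), there is a
unique local $C^1$ solution starting from any $(t,p)$ at which \eqref{eq:tube} holds.

\medskip\noindent\textbf{Bootstrap.}
Let $T^*$ be the supremum of the times $T$ such that $p$ exists on $[0,T]$ and satisfies
there, for all $j$,
\begin{equation}\label{eq:boot}
|\beta_j(t)-b_j|+|\dot y_j(t)-b_j|\leq\kappa,\qquad\|\bs u(t)\|_\cH\leq\varepsilon_1 .
\end{equation}
By \eqref{eq:mF}, both left-hand sides are $O(\varepsilon)$ at $t=0$. Hence $T^*>0$. For
$t<T^*$ we have $|y_j(t)-y_j^{in}-b_jt|\leq1+\kappa t$, so Definition \ref{def:sep} gives
\[
d(p(t))\geq\rho-2+(\delta-2\kappa)t\geq\tfrac12(\rho+\delta t).
\]
Thus \eqref{eq:tube} and \eqref{eq:traj} hold on $[0,T^*)$. On this interval, Lemma
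\ref{lem:mod}(c) with \eqref{eq:hyp}, and Lemma \ref{lem:modeq}, yield
\begin{equation}\label{eq:pointwise}
\|\bs u(t)\|_\cH\lesssim\eta,\qquad
|m(t)|+\|\bs F(t)\|_\cH\lesssim e^{-(\rho+\delta t)/8}+\|u_1(t)\|_{L^6}^2 .
\end{equation}
Let $X(T):=\|u_1\|_{L^2((0,T);L^6)}$. Inserting \eqref{eq:pointwise} into Proposition
\ref{prop:lin}, we get
\[
X(T)+\sum_j\|\theta\tau_{y_j(t)}\bs u\|_{L^2((0,T);\cH)}\lesssim\varepsilon+X(T)^2
\qquad\text{for all }T<T^*.
\]
Since $X$ is continuous and $X(0)=0$, it follows that $X(T)\lesssim\varepsilon$ for all
$T<T^*$. Together with \eqref{eq:pointwise}, this shows that on $[0,T^*)$
\begin{equation}\label{eq:final}
\sum_j\|\theta\tau_{y_j(t)}\bs u\|_{L^2_t\cH}+\|\bs F\|_{L^1_t\cH}
+\|m\|_{L^1_t\cap L^\infty_t}+\|\bs u\|_{L^\infty_t\cH}\lesssim\varepsilon .
\end{equation}
In particular, both left-hand sides in \eqref{eq:boot} are $O(\varepsilon)$ on $[0,T^*)$. If
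$T^*$ were finite, then $p$ would have a limit at $T^*$, because $\dot p$ is bounded. The
solution of \eqref{eq:ode} would continue beyond $T^*$, and for small $\varepsilon$ so would
\eqref{eq:boot}. Hence $T^*=\infty$, and \eqref{eq:final} holds on $[0,\infty)$.

\medskip\noindent\textbf{Scattering.}
Write $\sum_j\cV_j\bs u=(0,g)$ as before. For $t<t'$, Duhamel's formula and \eqref{eq:str}
give
\[
\|U(-t')\bs u(t')-U(-t)\bs u(t)\|_\cH\lesssim
\|\bs F\|_{L^1((t,\infty);\cH)}+\|g\|_{L^2((t,\infty);W^{1,6/5})}.
\]
By \eqref{eq:g} and \eqref{eq:final}, the right-hand side tends to zero as $t\to\infty$. So
there is $\bs\psi_+\in\cH$ with $\|\bs u(t)-U(t)\bs\psi_+\|_\cH\to0$.

Lemma \ref{lem:free}(c) now gives $\|u_1(t)\|_{L^6}\to0$, and then $m(t)\to0$ by
\eqref{eq:pointwise}. Since $\dot\beta_j\in L^1_t$, the limit
$\beta_j^+:=\lim_{t\to\infty}\beta_j(t)$ exists, and $|\beta_j^+|\leq v_1$. It follows that
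$\dot y_j(t)\to\beta_j^+$ and $\|\bs Q_{\beta_j(t)}-\bs Q_{\beta_j^+}\|_\cH\to0$. As
$\bs\psi(t)=\bs Q(p(t))+\bs u(t)$, the theorem is proved.
\end{proof}

\end{document}
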